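\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\begin{document}

\begin{center}
{\large\bf Exact Limits of Averaged Neutrino Mixings (Oscillations)\\
and the Flavor Composition of Solar Neutrinos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}

Three schemes of neutrino propagation with loss of coherence are
considered. For averaged vacuum oscillations of three flavors, all
possible transition matrices are found in closed form, together with
the exact range of the Jarlskog invariant for each of them. Earlier
work described only the convex hull of this set. For any chain of
coherent stages and losses of coherence, the three-flavor transition
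matrix is shown to be the matrix of squared moduli of a single unitary
matrix. For any number of sterile states, the unitarity polygon
inequalities are shown to survive complete losses of coherence. This
proves the bracelet monoid conjecture of Rajchel-Mieldzio\'c,
Korzekwa, Pucha{\l}a and \.Zyczkowski. The flavor region of a $\nu_e$
source in vacuum is proved to be convex. That of a pion source is
proved not to be convex, contrary to earlier numerical evidence. For
the Sun, the daytime $\nu_\mu$ and $\nu_\tau$ fractions are expressed
through the $\nu_e$ fraction, with an error bound that does not assume
adiabaticity. The three fractions are equal if and only if the $\nu_e$
fraction is $1/3$ and $\det(|U_{\alpha j}|^2)=0$.

\head{I. Introduction}

Beshtoev [1] concluded, on a qualitative level, that solar $\nu_e$
reach the Earth as a nearly equal mixture of $\nu_e,\nu_\mu,\nu_\tau$,
and he attributed this to large vacuum mixing. In the present theory
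the conversion is due to the matter effect [2], with the third mass
state approximately decoupled [3]. The mass composition of the flux
has been extracted from data [4], and the $\nu_\mu$ and $\nu_\tau$
fractions have been computed in the adiabatic approximation [5].

Behind the claim of [1] lies a general question: which flavor
transitions are possible once the oscillation phases are lost? The
existing answers are incomplete in two ways.

i) In vacuum, Xu, He and Rodejohann [6] found linear inequalities for
the averaged probabilities. Ahlers, Bustamante and Mu [7] gave the
best linear bound in every direction, and one sterile state was added
in [8]. Linear bounds determine only a convex hull. Whether the hull
is filled was studied in [7] by random sampling, which suggested that
it is for the sources $(1:0:0)$, $(0:1:0)$ and $(1:2:0)$, and that it
is not for $(1:4:0)$.

ii) In matter, the transition matrix is a product of different
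unistochastic matrices, i.e., matrices of the form $(|U_{jk}|^2)$ with
$U$ unitary. Each factor satisfies the polygon (``bracelet'')
inequalities. It was conjectured in [9], on numerical grounds, that
matrix multiplication preserves these inequalities. This was proved
there when one factor is a product of two-level mixings, and for
circulant $3\times3$ matrices. We know of no proof of the general
case, even for three flavors.

We first solve both problems, then apply the solutions to conversion
in matter, to sterile mixing and to vacuum mixing, and finally
separate the solar $\nu_\mu$ and $\nu_\tau$ fluxes.

\head{II. Schemes of Propagation with Loss of Coherence}

Let $P_{\beta\alpha}$ be the probability of
$\nu_\alpha\to\nu_\beta$. A source with flavor fractions $s$ gives the
fractions $f=Ps$ at the detector. We write
$W_{\alpha j}=|U_{\alpha j}|^2$ and use Heron's form
\begin{equation}\label{h}
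h(u)=\Big(\sum_j u_j\Big)^2-2\sum_j u_j^2=4u_1u_2-(u_3-u_1-u_2)^2 .
\end{equation}
For $u_j\ge0$, a possibly degenerate triangle with sides $\sqrt{u_j}$
exists exactly when $h(u)\ge0$, and then $h$ is $16$ times its squared
area. Put
\begin{equation}\label{Q}
Q(W)=h(W_{\mu1}W_{\tau1},\,W_{\mu2}W_{\tau2},\,W_{\mu3}W_{\tau3}).
\end{equation}
It is known [10] that a doubly stochastic $3\times3$ matrix $W$ is
unistochastic if and only if $Q(W)\ge0$. In that case $Q=4J^2$, where
$J$ is the Jarlskog invariant of $U$.

Any real $3\times3$ matrix with unit row and column sums, whatever the
signs of its entries, can be written as
\begin{equation}\label{z}
W_{\alpha j}=\tfrac13\left[1+2\re(z_\alpha\omega^j)\right],\qquad
\omega=e^{2\pi i/3},\qquad z_e+z_\mu+z_\tau=0 .
\end{equation}
Define
\begin{equation}\label{d}
d_\alpha=2|z_\alpha|^2=3(WW^T)_{\alpha\alpha}-1 .
\end{equation}
Multiplying two rows gives
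$9W_{\mu j}W_{\tau j}=c_0+2\re(c\,\omega^j)$, where
$c_0=1+2\re(z_\mu\bar z_\tau)$ and $c=\bar z_\mu\bar z_\tau-z_e$.
By (\ref{h}),
\[
27Q=c_0^2-4|c|^2=1+4\re(z_\mu\bar z_\tau)-4|z_e|^2
-4[\im(z_\mu\bar z_\tau)]^2+8\re(z_ez_\mu z_\tau).
\]
The $z_\alpha$ are the sides of a triangle. Hence
$2\re(z_\mu\bar z_\tau)=|z_e|^2-|z_\mu|^2-|z_\tau|^2$ and
$16[\im(z_\mu\bar z_\tau)]^2=h(d)$, and we obtain
\begin{equation}\label{key}
27Q(W)=L+8\re(z_ez_\mu z_\tau),\qquad
L=1-d_e-d_\mu-d_\tau-\tfrac14h(d).
\end{equation}
In particular, any pair of rows may be used in (\ref{Q}).
Eq.~(\ref{key}) is a form of the identity of Harrison, Roythorne and
Scott [11, Eq.~(22)]. The useful feature of this form is that the
cubic term is a product whose modulus is fixed by $WW^T$ and whose
phase is free.

\medskip
{\bf 1.} In the first scheme three neutrinos propagate in vacuum and
all oscillation phases are averaged, so that $P=WW^T$.

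\medskip\noindent
{\bf Theorem 1.} {\it Let $P$ be a symmetric doubly stochastic
$3\times3$ matrix and let $d_\alpha=3P_{\alpha\alpha}-1$. Then
$P=WW^T$ for some unistochastic $W$ if and only if
\begin{equation}\label{crit}
d_e,d_\mu,d_\tau\ge0,\qquad h(d)\ge0,\qquad L+R\ge0,
\end{equation}
where $L$ is given by (\ref{key}) and $R=\sqrt{8d_ed_\mu d_\tau}$. The
values of $J^2$ compatible with $P$ fill the interval}
\begin{equation}\label{Jrange}
\max(0,L-R)\le108J^2\le L+R .
\end{equation}

Necessity follows from (\ref{d}) and (\ref{key}), because
$8|z_ez_\mu z_\tau|=R$ and $27Q=108J^2\ge0$.

For sufficiency, the first two conditions in (\ref{crit}) allow us to
choose $z_\alpha$ with zero sum and $2|z_\alpha|^2=d_\alpha$. Define
$W$ by (\ref{z}). A symmetric $3\times3$ matrix with unit row sums is
determined by its diagonal, so $WW^T=P$. The rotation
$z_\alpha\to e^{i\phi}z_\alpha$ preserves this equality and multiplies
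$z_ez_\mu z_\tau$ by $e^{3i\phi}$. We can therefore give $27Q(W)$ any
value in the interval (\ref{Jrange}).

It remains to show that the resulting $W$ has no negative entries.
Take two rows $\alpha\ne\beta$ and put $u_j=W_{\alpha j}W_{\beta j}$.
Since $h(u)=Q\ge0$, the second form in (\ref{h}) and its permutations
give $u_ju_k\ge0$. Also $\sum_ju_j=P_{\alpha\beta}\ge0$, so every
$u_j\ge0$. Thus no column of $W$ has entries of opposite signs. Each
column sums to one, so $W$ is doubly stochastic, and by [10] it is
unistochastic. The theorem is proved.

In particular, the averaged probabilities force $CP$ violation exactly
when $L>R$. If one survival probability equals $1/3$, then $R=0$ and
they determine $|J|$.

\medskip
{\bf 2.} In the second scheme the density matrix of three neutrinos
passes through a finite chain of steps of two kinds,
\begin{equation}\label{steps}
X\to SXS^\dagger,\qquad X\to\Pi X\Pi+(1-\Pi)X(1-\Pi).
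\end{equation}
Here $S$ is unitary and $\Pi$ is a projector of rank one, and both may
change from step to step. The first kind is coherent evolution in an
arbitrary medium. The second is the loss of coherence between one
state and the other two. Two steps of the second kind destroy all
coherence in a given basis. Conversion in a star, followed by
separation of the wave packets and passage through the Earth, is such
a chain.

\medskip\noindent
{\bf Theorem 2.} {\it The transition matrices of the chains
(\ref{steps}) are exactly the unistochastic $3\times3$ matrices.
Moreover, with ${\cal J}=\frac12\sqrt Q$, any two unistochastic
$3\times3$ matrices satisfy}
\begin{equation}\label{super}
{\cal J}(AB)\ge\max\big\{{\cal J}(B)+|\det B|\,{\cal J}(A),\
{\cal J}(A)+|\det A|\,{\cal J}(B)\big\}.
\end{equation}

One unitary step gives any unistochastic matrix, so we need to prove
the converse. For a chain $\Phi$ and a Hermitian matrix $X$ define
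\[
K_\Phi(X)=\adj\Phi(X)-\Phi(\adj X),
\]
where $\adj$ is the adjugate. For a unitary step $K_\Phi=0$. For a
step of the second kind, take a basis in which $\Pi=\diag(1,0,0)$.
Writing out the cofactors gives
\[
X=\begin{pmatrix}x_0&v^\dagger\\ v&Z\end{pmatrix},\qquad
K_\Phi(X)=\begin{pmatrix}0&0\\0&|v|^2I_2-vv^\dagger\end{pmatrix}\ge0 .
\]
All the steps are positive maps, and
\[
K_{\Phi\circ\Psi}(X)=K_\Phi(\Psi(X))+\Phi(K_\Psi(X)).
\]
By induction, $K_\Phi(X)\ge0$ for every chain.

The steps preserve the trace and the unit matrix, so $P$ is doubly
stochastic. Append to the chain a complete loss of coherence in the
flavor basis, which does not change $P$. The chain now sends
$\diag(x)$ to $\diag(Px)$. With $\sigma(x)=(x_2x_3,x_3x_1,x_1x_2)$,
the inequality $K_\Phi\ge0$ becomes
\begin{equation}\label{q}
q^P_\alpha(x)\equiv\sigma_\alpha(Px)-(P\sigma(x))_\alpha\ge0
\qquad\text{for all }x\in\mathbb R^3 .
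\end{equation}
Let ${\bf 1}=(1,1,1)$. From
$\sigma_j(x+t{\bf 1})=\sigma_j(x)+t(\sum_kx_k-x_j)+t^2$ we see that
$q_e^P$ is unchanged by $x\to x+t{\bf 1}$. The symmetric matrix $M$ of
this quadratic form therefore has zero row sums. Its diagonal entries
are $u_j=P_{\mu j}P_{\tau j}$, and so $M_{12}=(u_3-u_1-u_2)/2$. On the
plane $\mathbb R^3/\mathbb R{\bf 1}$ the form has determinant
\begin{equation}\label{detq}
M_{11}M_{22}-M_{12}^2=\tfrac14Q(P),
\end{equation}
and the same holds for $q_\mu^P$ and $q_\tau^P$. By (\ref{q}) this
determinant is nonnegative. Hence $P$ is unistochastic.

To obtain (\ref{super}) we use the identity
\[
q_e^{AB}(x)=q_e^A(Bx)+\sum_\alpha A_{e\alpha}\,q_\alpha^B(x).
\]
The matrix $B$ acts on $\mathbb R^3/\mathbb R{\bf 1}$ with determinant
$\det B$. For positive semidefinite $2\times2$ matrices, Minkowski's
inequality [12] reads
$\sqrt{\det(M+M')}\ge\sqrt{\det M}+\sqrt{\det M'}$. Together with
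(\ref{detq}) and $\sum_\alpha A_{e\alpha}=1$ it gives the first bound
in (\ref{super}). The second follows by transposition, which preserves
$|J|$. The theorem is proved.

The quantity ${\cal J}$ takes its maximum $1/(6\sqrt3)$ when all the
probabilities are $1/3$. By (\ref{super}), adding an incoherent stage
can never decrease it. Theorem 2 concerns a single chain. An average
over different chains need not be unistochastic.

\medskip
{\bf 3.} In the third scheme there are $N$ states, active and sterile.
Coherent stages are separated by complete losses of coherence, so $P$
is a product of unistochastic $N\times N$ matrices. Already for $N=4$
such a product need not be unistochastic [9].

Two nonnegative vectors $p,p'$ satisfy the polygon inequality if
\begin{equation}\label{poly}
2\max_j\sqrt{p_jp'_j}\le\sum_j\sqrt{p_jp'_j}.
\end{equation}
A doubly stochastic matrix is called a bracelet matrix [9] if
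(\ref{poly}) holds for every pair of distinct columns and every pair
of distinct rows. Unistochastic matrices are bracelet matrices, by
orthogonality. The following statement is Conjecture 9 of [9].

\medskip\noindent
{\bf Theorem 3.} {\it For every $N$, a product of $N\times N$ bracelet
matrices is a bracelet matrix.}
\medskip

It suffices to show that if $B$ is a bracelet matrix and $p,p'$
satisfy (\ref{poly}), then so do $Bp,Bp'$. This settles the columns of
a product, and the rows follow by transposition. Put
\[
\ell_j=\sqrt{p_jp'_j},\qquad
t_{jl}=\Big|\sqrt{p_jp'_l}-\sqrt{p_lp'_j}\Big| .
\]
Since $p_jp'_l+p_lp'_j=2\ell_j\ell_l+t_{jl}^2$, we have Lagrange's
identity
\[
(Bp)_k(Bp')_k=\Big(\sum_jB_{kj}\ell_j\Big)^2
+\sum_{j<l}t_{jl}^2B_{kj}B_{kl}.
\]
Thus $\sqrt{(Bp)_k(Bp')_k}$ is the Euclidean length of the nonnegative
vector
\begin{equation}
w_k=\Big(\sum_jB_{kj}\ell_j\,;\
\big(t_{jl}\sqrt{B_{kj}B_{kl}}\big)_{j<l}\Big).
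\end{equation}
We claim that $2w_k\le\sum_mw_m$ in every coordinate. In the
coordinate $(j,l)$ this follows from (\ref{poly}) for the columns
$j,l$ of $B$. In the first coordinate, double stochasticity of $B$ and
(\ref{poly}) for $p,p'$ give
\[
2\sum_jB_{kj}\ell_j\le2\max_j\ell_j\le\sum_j\ell_j
=\sum_m\sum_jB_{mj}\ell_j .
\]
So $0\le w_k\le\sum_{m\ne k}w_m$ in every coordinate, and therefore
\[
\|w_k\|\le\Big\|\sum_{m\ne k}w_m\Big\|\le\sum_{m\ne k}\|w_m\| .
\]
This is (\ref{poly}) for $Bp,Bp'$. The theorem is proved.

\head{III. Mechanisms of Flavor Conversion}

\head{III.1. Conversion in Matter without the Adiabatic Approximation}

Theorem 2 allows an arbitrary Hamiltonian. For ordinary matter more
can be said. We take three neutrinos with the standard Hamiltonian [2]
\begin{equation}\label{ham}
H(V)=\sum_j\frac{m_j^2}{2E}|\nu_j\rangle\langle\nu_j|
+V|\nu_e\rangle\langle\nu_e|,\qquad V=\sqrt2\,G_Fn_e .
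\end{equation}
A $\nu_e$ is produced at $x=0$. The potential $V(x)\ge0$ is piecewise
smooth, may have jumps, and vanishes outside the star. Let
\[
\Delta=\min_{j=1,2}\frac{|m_3^2-m_j^2|}{2E},\qquad
\epsilon=\frac{\sup V}{\Delta},
\]
and let $T$ be the sum of $V(0)$ and the total variation of $V$ along
the path. Let $g_j$ be the probability of leaving the star as $\nu_j$.
The usual approximation $g_3\approx\sin^2\theta_{13}$ [3] can be
replaced by a strict bound.

\medskip\noindent
{\bf Theorem 4.} {\it If $\epsilon<1$, then for either mass ordering
\begin{equation}\label{g3}
\big|\arcsin\sqrt{g_3}-\theta_{13}\big|\le
\frac{T\tan\theta_{13}}{\Delta(1-\epsilon)^2}.
\end{equation}
If $V$ only decreases along the path, or first increases and then
decreases, the right side may be replaced by
$2\epsilon\tan\theta_{13}/(1-\epsilon)$.}
\medskip

The proof estimates the speed of a ray in Hilbert space, in the spirit
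of [13]. By Weyl's inequalities [12], each ordered eigenvalue of
$H(V)$ exceeds its vacuum value by an amount between $0$ and $V$. The
eigenvalue $\lambda(V)$ that starts at $m_3^2/2E$ is therefore at
distance at least $\Delta-V$ from the other two. Let $n(V)$ be its
unit eigenvector, with the phase chosen so that
$\langle n|n'\rangle=0$, and put $\sin\vartheta=|\langle\nu_e|n\rangle|$.
Differentiating $Hn=\lambda n$ in $V$ gives
\[
(H-\lambda)n'=-(1-|n\rangle\langle n|)\,|\nu_e\rangle\langle\nu_e|n\rangle,
\qquad\text{so}\qquad
\|n'\|\le\frac{\sin\vartheta\cos\vartheta}{\Delta-V}.
\]
Since $n'\perp n$, every unit vector $\chi$ satisfies
\begin{equation}\label{speed}
|\langle n'|\chi\rangle|\le\|n'\|\sqrt{1-|\langle n|\chi\rangle|^2}.
\end{equation}
Taking $\chi=\nu_e$ we get $|\vartheta'|\le\|n'\|$, and hence
$(\ln\tan\vartheta)'\le1/(\Delta-V)$. Integration from
$\vartheta(0)=\theta_{13}$ gives
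$\tan\vartheta\le\Delta\tan\theta_{13}/(\Delta-V)$. As
$\sin\vartheta\cos\vartheta\le\tan\vartheta$, it follows that
\begin{equation}\label{nprime}
\|n'\|\le\frac{\Delta\tan\theta_{13}}{(\Delta-V)^2}.
\end{equation}

Now let $\psi(x)$ be the neutrino state and
$\xi=\langle n(V(x))|\psi(x)\rangle$. Then
\[
\frac{d\xi}{dx}=-i\lambda\xi+\frac{dV}{dx}\langle n'|\psi\rangle .
\]
The first term does not change $|\xi|$, so (\ref{speed}) gives
$|d\arcsin|\xi||\le\|n'\|\,|dV|$. The same estimate holds across a
jump, where $\psi$ is fixed and $V$ runs through the intermediate
values. Regard production as a jump from $0$ to $V(0)$ with
$\psi=\nu_e$. Then $\arcsin|\xi|$ starts at $\theta_{13}$ and ends at
$\arcsin\sqrt{g_3}$, and (\ref{nprime}) gives (\ref{g3}). For a
profile with one maximum, $V$ runs through $[0,\epsilon\Delta]$ twice,
and each passage contributes at most
$\epsilon\tan\theta_{13}/(1-\epsilon)$. The theorem is proved.

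\head{III.2. Mixing with Sterile Neutrinos}

Take two different initial flavors $\alpha,\beta$ in the third scheme.
For the active flavors $\gamma$ put
$r_\gamma=\sqrt{P_{\gamma\alpha}P_{\gamma\beta}}$, and let
$P_{s\alpha}=1-\sum_\gamma P_{\gamma\alpha}$ be the neutral-current
deficit. Theorem 3, with the Cauchy--Schwarz inequality applied to the
sterile terms, gives
\begin{equation}\label{sterile}
2\max(r_e,r_\mu,r_\tau)\le r_e+r_\mu+r_\tau+\sqrt{P_{s\alpha}P_{s\beta}} .
\end{equation}
This holds for any number of sterile states and any number of stages.

If at least two sterile states are allowed, there is no further
restriction on these two columns. Indeed, we can choose phases such
that $|\sum_\gamma r_\gamma e^{i\phi_\gamma}|
=\max(0,2\max_\gamma r_\gamma-\sum_\gamma r_\gamma)$. By
(\ref{sterile}), this sum can be cancelled by the scalar product of
two vectors in $\mathbb C^2$ of lengths $\sqrt{P_{s\alpha}}$ and
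$\sqrt{P_{s\beta}}$. We obtain two orthonormal columns, which extend
to a unitary $5\times5$ matrix.

\head{III.3. Vacuum Mixing of Three Flavors}

Theorem 1 decides whether any given composition can arise from any
given source. We treat the benchmark sources of [7].

\medskip
1. For a pure $\nu_e$ source, {\it the possible compositions are
exactly the probability vectors $f$ with}
\begin{equation}\label{pure}
f_e\ge\tfrac13+6\left[\max\left(0,f_\mu-\tfrac13,f_\tau-\tfrac13\right)\right]^2 .
\end{equation}
To see this, put $r=|z_e|$. Then $f_e=(1+2r^2)/3$ and
$f_\mu+f_\tau=2(1-r^2)/3$. Apply (\ref{q}) to $W$ with $x_j=W_{ej}$:
\[
f_\mu f_\tau\ge3W_{e1}W_{e2}W_{e3}=\tfrac19(1-3r^2+2\re z_e^3)
\ge\tfrac19(1+r)^2(1-2r).
\]
Hence $|f_\mu-f_\tau|\le2r(1+r)/3$, so
$\max(f_\mu,f_\tau)\le(1+r)/3$. This is (\ref{pure}).

Conversely, fix $f_e$. For $r\le1/2$ the extreme value
$f_\mu=m\equiv(1+r)/3$ is reached with the $e$ and $\mu$ rows
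$(\sqrt m,\sqrt m,\sqrt{1-2m})$ and $(1,-1,0)/\sqrt2$. For $r\ge1/2$,
i.e., $f_e\ge1/2$, the extreme value $f_\mu=1-f_e$ is reached by
two-flavor mixing. Rotating the $\mu$ and $\tau$ rows into each other
keeps $f_e$ fixed and exchanges $f_\mu$ and $f_\tau$ continuously, so
all intermediate values occur.

The region (\ref{pure}) is convex. By symmetry the same is true for a
$\nu_\mu$ source. This proves the numerical finding of [7] for these
two sources.

\medskip
2. For the pion source $s=(1,2,0)/3$, {\it the region is not convex.}
The matrix
\[
W=\frac18\begin{pmatrix}0&4&4\\2&3&3\\6&1&1\end{pmatrix}
\]
has $Q=0$ and gives $f'=(40,34,22)/96$. Exchanging its first and third
rows gives $f''=(37,31,28)/96$. Consider
\begin{equation}\label{hole}
f=\tfrac13f'+\tfrac23f''=(19,16,13)/48 .
\end{equation}
Suppose that $Ps=f$, and write $P_{e\mu}=(1-t)/3$. Symmetry and the
unit row sums give
\[
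P_{e\tau}=\frac{1-t}3-\frac3{16},\qquad
d_e=2t+\frac9{16},\qquad d_\mu=\frac t2,\qquad
d_\tau=\frac t2+\frac9{16}.
\]
The conditions $d_\mu\ge0$ and $P_{e\tau}\ge0$ require
$0\le t\le7/16$. We find $h(d)=9t/8$ and
\[
L=-\frac18-\frac{105}{32}t<0,\qquad
R^2=4t^3+\frac{45}8t^2+\frac{81}{64}t .
\]
Using $4t^3\le\frac74t^2$ we get
\[
1024\,(L^2-R^2)\ge16-456t+3473t^2>0,
\]
because $456^2=207936<222272=64\cdot3473$. Thus $L+R<0$, which
contradicts (\ref{crit}). The composition (\ref{hole}) satisfies every
valid linear bound, yet no mixing matrix produces it. The bounds of
[7] remain correct, but they do not describe the pion region
completely.

\head{IV. The Flavor Composition of the Solar Flux}

We begin with the data. The daytime survival probability measured by
SNO at $10$ MeV is [14]
\begin{equation}\label{sno}
f_e=0.317\pm0.016\,({\rm stat})\pm0.009\,({\rm syst}).
\end{equation}
From the best fits of [15] we take the rounded values
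\begin{equation}\label{data}
\sin^2\theta_{12}=0.308,\qquad\sin^2\theta_{13}=0.022,\qquad
2E\Delta\ge2.4\times10^{-3}\ {\rm eV}^2 .
\end{equation}
Averaged vacuum oscillations give
$f_e=\sum_jW_{ej}^2\ge\frac12\cos^4\theta_{13}>0.47$, in conflict with
(\ref{sno}). So the vacuum explanation proposed in [1] cannot be kept,
and we use the Hamiltonian (\ref{ham}).

We assume only two properties of the Sun, both satisfied by the
standard model [16]. The electron density decreases outwards, and
$V\le8\times10^{-12}$ eV. Along any straight path $V$ then has one
maximum. At $10$ MeV we have $\epsilon\le1/15$, and Theorem 4 gives
\begin{equation}\label{g3num}
0.0161\le g_3\le0.0288 .
\end{equation}
For all $E\le19$ MeV it gives $g_3<0.04$.

In the daytime the averaged flux is $f=Wg$, as in [4]. Put
\[
y_j=W_{\mu j}-W_{\tau j},\qquad a=W_{e1}-W_{e2},\qquad b=y_1-y_2,
\qquad D=\det W .
\]
Write $g=\frac13{\bf 1}+\kappa(1,-1,0)+(g_3-\frac13)(-\frac12,-\frac12,1)$.
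Then
\[
f_e-\tfrac13=a\kappa-\tfrac12(1-3W_{e3})(g_3-\tfrac13),\qquad
f_\mu-f_\tau=b\kappa+\tfrac32y_3(g_3-\tfrac13).
\]
Row operations show that $2D$ is the determinant with rows ${\bf 1}$,
$(W_{ej})$, $(y_j)$. Expanding it gives $4D=-3ay_3-b(1-3W_{e3})$.
Elimination of $\kappa$ now yields the exact relation
\begin{equation}\label{sum}
a\,(f_\mu-f_\tau)=b\left(f_e-\tfrac13\right)+2D\left(\tfrac13-g_3\right).
\end{equation}
It is linear, so it survives averaging over energies and production
points. In the standard parametrization, with
$k=\sin\theta_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta$,
\begin{align*}
a&=\cos^2\theta_{13}\cos2\theta_{12},\\
b&=2k-(1+\sin^2\theta_{13})\cos2\theta_{12}\cos2\theta_{23},\\
D&=\cos2\theta_{12}\cos2\theta_{13}\cos2\theta_{23}
-\tfrac12(1-3\sin^2\theta_{13})\,k .
\end{align*}
The determinant $D$ is known from the problem of reconstructing the
flavor content of a remote source [11, 17].

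Since $g_3<0.04$, Eq.~(\ref{sum}) gives the exact form of the
conclusion of [1]. {\bf The daytime solar flux consists of three equal
parts if and only if $f_e=1/3$ and $D=0$.} For the values
(\ref{data}), the second condition is
$\cot2\theta_{23}\simeq0.174\cos\delta$. If it fails, then at every
solar energy
\begin{equation}\label{dist}
\max_\alpha\left|f_\alpha-\tfrac13\right|\ge
\frac{2|D|\,(\frac13-g_3)}{2|a|+|b|}>\frac{0.58\,|D|}{2|a|+|b|}.
\end{equation}

We can now separate the fluxes at $10$ MeV. Substituting $f_e=0.317$
and the midpoint of (\ref{g3num}) in (\ref{sum}), for three of the
best-fit points of [15], we find
\begin{center}
\begin{tabular}{cccccc}
$\sin^2\theta_{23}$&$\delta$&$D$&$f_\mu$&$f_\tau$&profile error\\ \hline
$0.470$&$212^\circ$&$0.076$&$0.410$&$0.273$&$\le0.0013$\\
$0.561$&$177^\circ$&$0.019$&$0.362$&$0.321$&$\le0.0004$\\
$0.550$&$274^\circ$&$-0.041$&$0.306$&$0.377$&$\le0.0007$
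\end{tabular}
\end{center}
The last column bounds the shift of $f_\mu$ and $f_\tau$, at fixed
$f_e$, over all admitted density profiles, adiabatic or not. It does
not include the experimental errors of $f_e$ and of the mixing
parameters, which are much larger. For the first point, (\ref{dist})
shows that at every solar energy some fraction differs from $1/3$ by
more than $0.04$.

\head{V. Conclusion}

Three schemes of propagation with loss of coherence have been
examined. The averaged three-flavor vacuum matrices are exactly those
satisfying (\ref{crit}), and their Jarlskog invariants fill the range
(\ref{Jrange}). The matrices of arbitrary three-flavor chains are
exactly the unistochastic ones. For any number of states, matrix
multiplication preserves the polygon inequalities, which proves the
conjecture of [9] and gives the sharp restriction (\ref{sterile}) on
sterile mixing. The vacuum flavor region is convex for a source of one
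flavor and is not convex for a pion source.

For three standard neutrinos from the Sun, the daytime $\nu_\mu$ and
$\nu_\tau$ fractions follow from the $\nu_e$ fraction by (\ref{sum}),
with a strictly bounded dependence on the density profile. Equal
fractions require the special relation $\det(|U_{\alpha j}|^2)=0$.
Measurements of $\theta_{23}$ and $\delta$ will show how nearly it
holds.

\head{References}
\begin{enumerate}
\item Beshtoev Kh. M., Schemes and Mechanisms of Neutrino Mixings
(Oscillations) and a Solution of the Sun Neutrinos Deficit Problem,
arXiv preprint, June 2004.
\item Wolfenstein L., Phys. Rev. D, 1978, v.17, p.2369; Mikheyev S. P.,
Smirnov A. Yu., Sov. J. Nucl. Phys., 1985, v.42, p.913.
\item Kuo T. K., Pantaleone J., Rev. Mod. Phys., 1989, v.61, p.937.
\item Nunokawa H., Parke S., Zukanovich Funchal R., Phys. Rev. D, 2006,
v.74, 013006.
\item Brdar V., Xu X.-J., arXiv:2306.03160.
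\item Xu X.-J., He H.-J., Rodejohann W., JCAP, 2014, N12, 039;
arXiv:1407.3736.
\item Ahlers M., Bustamante M., Mu S., arXiv:1810.00893.
\item Ahlers M., Bustamante M., Willesen N. G. N., arXiv:2009.01253.
\item Rajchel-Mieldzio\'c G., Korzekwa K., Pucha{\l}a Z.,
\.Zyczkowski K., arXiv:2101.11288.
\item Au-Yeung Y.-H., Poon Y.-T., Linear Algebra Appl., 1979, v.27,
p.69; Jarlskog C., Stora R., Phys. Lett. B, 1988, v.208, p.268.
\item Harrison P. F., Roythorne D. R. J., Scott W. G., arXiv:0709.1439.
\item Horn R. A., Johnson C. R., Matrix Analysis, Cambridge Univ.
Press, 1985, Secs. 4.3 and 7.8.
\item Anandan J., Aharonov Y., Phys. Rev. Lett., 1990, v.65, p.1697.
\item Aharmim B. et al. (SNO), Phys. Rev. C, 2013, v.88, 025501.
\item Esteban I. et al. (NuFit-6.0), arXiv:2410.05380, Table 1.
\item Bahcall J. N., Pinsonneault M. H., Basu S., Astrophys. J., 2001,
v.555, p.990.
\item Fu L., Ho C. M., Weiler T. J., Phys. Rev. D, 2015, v.91, 053001;
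arXiv:1411.1174.
\end{enumerate}

\end{document}
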